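\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nt}{\lfloor nt\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the functional CLT for $U$-processes]
{A Short Proof of the Functional CLT for Sequential $U$-Processes with Size-Dependent Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sequential $U$-processes whose symmetric kernel has a fixed order and may vary with the sample size. D\"obler, Kasprzak and Peccati (2022) showed that, under three analytic conditions, these processes converge weakly to a weighted sum of independent time-changed Brownian motions. We give a short proof of their theorem. The Hoeffding components are martingales, and the contraction norms in the hypotheses bound the variances of their square brackets, by the Cauchy--Schwarz inequality and a count of index sets. This single estimate takes the place of the product formula, the Stein bound and the $U$-statistic moment inequality of the original argument. It also shows that the third condition, a polynomial rate imposed for tightness, can be deleted. As an application, we obtain the functional CLT for subgraph counts in random geometric graphs throughout the sparse regime.
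\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X_1,X_2,\dots$ be i.i.d.\ random variables, and let $\psi=\psi^{(n)}$ be a symmetric kernel of fixed order $p$ that may change with the sample size $n$. Summing $\psi$ over the $p$-subsets of the first $\nt$ observations, for $t\in[0,1]$, produces a {\bf sequential $U$-process}. Our purpose is to give a short proof of the functional central limit theorem (FCLT) for these processes due to D\"obler, Kasprzak and Peccati \cite[Theorems 3.1 and 3.4]{DKP}. The limits in that theorem are the processes
\begin{equation}\label{e:Z}
Z(t)=\sum_{k=1}^p\alpha_{k,p}\,t^{p-k}B_k(t^k),\qquad t\in[0,1],
\end{equation}
where $B_1,\dots,B_p$ are independent standard Brownian motions and $\alpha_{k,p}\ge0$.

The theorem has three hypotheses. Condition (a) asks that certain normalized variances converge, Condition (b) that the rescaled norms of certain {\bf contraction kernels} tend to zero, and Condition (c) that some of these norms do so at a polynomial rate. In \cite{DKP}, the finite-dimensional distributions are treated by a product formula for $U$-statistics with different sample sizes, together with a multivariate bound obtained by Stein's method in \cite{DP17,DP19}. Tightness is proved separately, from Condition (c) and a moment inequality of Ibragimov and Sharakhmetov \cite{IS}.

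We use none of these tools. Each Hoeffding component of the process is a martingale, and the square bracket of two components is a sum of products of two kernels that share an argument. The covariance of two such products is either zero or at most the squared norm of a contraction. Counting the terms bounds the variance of the bracket by exactly the quantities that are assumed to vanish (Proposition \ref{p:var}). The brackets therefore have deterministic limits, which gives both tightness and Gaussianity. Condition (c) is never needed, so our Theorems \ref{t:I} and \ref{t:II} are stated without it. Section \ref{s:app} shows that this is a strict improvement.

The martingale approach has a long history. Miller and Sen \cite{MS} used the martingale structure of $U$-statistics in their invariance principle for a fixed kernel. Hall \cite{Hall} and de Jong \cite{dJ} derived one-dimensional CLTs for varying kernels from martingale CLTs. Janson \cite{J94} proved FCLTs for random graph statistics by computing the means and variances of the brackets of orthogonal components, and we follow the same scheme. The closest reference is \cite{DKP2}, where D\"obler, Kasprzak and Peccati prove an FCLT for non-symmetric degenerate $U$-statistics. In Section 1.3 there, they observe that a martingale FCLT would give the one-dimensional case of their result, and they identify the mixed brackets as the obstacle in higher dimension. In the symmetric setting, Proposition \ref{p:var} handles all brackets at once. The theorem of \cite{DKP2} does not cover that of \cite{DKP}, since it requires a stronger Lindeberg-type condition (see Remark \ref{r:strict}). For high-dimensional developments of the Stein approach, see \cite{IK}. Our argument is qualitative, and we do not address rates of convergence.

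\subsection{Notation and a martingale criterion}

We write $\Longrightarrow$ for weak convergence in the Skorohod space $D([0,1];\R^d)$ with the $J_1$ topology, and $a_n\lesssim b_n$ if $a_n\le Cb_n$ with $C$ independent of $n$. If $M$ and $M'$ are constant on each interval $[i/n,(i+1)/n)$, their {\bf square bracket} is
\[
[M,M'](t)=\sum_{i=1}^{\nt}\Bigl(M\bigl(\tfrac in\bigr)-M\bigl(\tfrac{i-1}n\bigr)\Bigr)\Bigl(M'\bigl(\tfrac in\bigr)-M'\bigl(\tfrac{i-1}n\bigr)\Bigr).
\]
The next lemma is an easy case of the classical martingale FCLT; see \cite[Theorem 7.1.4]{EK} or \cite[Proposition 9.1]{J04}. We include the standard proof to show where tightness comes from. For this use of Burkholder's inequality, see e.g.\ \cite{Roo}.

\begin{lemma}\label{l:mart}
For each $n$, let $M_n=(M_{n,1},\dots,M_{n,d})$ be a square-integrable martingale on $[0,1]$ that starts at zero and is constant on each $[i/n,(i+1)/n)$. Suppose that, for all $u,v$ and $t$,
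\[
[M_{n,u},M_{n,v}](t)\longrightarrow c_{uv}(t)\quad\text{in }L^2(\mathbb P),
\]
where the functions $c_{uv}$ are deterministic and continuous. Then $M_n\Longrightarrow G$, where $G$ is the continuous centered Gaussian process with $\E[G_u(s)G_v(t)]=c_{uv}(s\wedge t)$.
\end{lemma}

\begin{proof}
By the inequalities of Doob and Burkholder \cite[Theorems 2.2 and 2.10]{HH}, every martingale $(S_i)$ with $S_0=0$ satisfies $\E\max_i|S_i|^4\le C\,\E\bigl[(\sum_i(S_i-S_{i-1})^2)^2\bigr]$, with $C$ universal. Apply this on each interval of the grid $\tau_j=j/N$ and sum over $j$:
\begin{equation}\label{e:tight}
\limsup_{n\to\infty}\E\Bigl[\max_{1\le j\le N}\ \sup_{\tau_{j-1}\le t\le\tau_j}|M_{n,u}(t)-M_{n,u}(\tau_{j-1})|^4\Bigr]
\le C\sum_{j=1}^N\bigl(c_{uu}(\tau_j)-c_{uu}(\tau_{j-1})\bigr)^2.
\end{equation}
The right side tends to zero as $N\to\infty$, because $c_{uu}$ is continuous and nondecreasing. Hence, for every $\varepsilon>0$,
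\[
\lim_{N\to\infty}\limsup_{n\to\infty}\mathbb P\Bigl(\sup_{|t-s|\le1/N}|M_n(t)-M_n(s)|>\varepsilon\Bigr)=0.
\]
Since $M_n(0)=0$, the sequence $(M_n)$ is tight and all its limit points are continuous \cite[Proposition VI.3.26]{JS}.

Let $G$ be a limit point, and let $Y_n$ be one of the martingales $M_{n,u}$ or $M_{n,u}M_{n,v}-[M_{n,u},M_{n,v}]$. For $s_1,\dots,s_q\le s\le t$ and bounded continuous $\varphi$,
\[
\E\bigl[(Y_n(t)-Y_n(s))\,\varphi(M_n(s_1),\dots,M_n(s_q))\bigr]=0.
\]
By the hypothesis and \eqref{e:tight} with $N=1$, the integrands are bounded in $L^2$ for large $n$, so the identity passes to the limit. Thus all $G_u$ and $G_uG_v-c_{uv}$ are continuous martingales starting at zero. By L\'evy's characterization \cite[Theorem 7.1.1]{EK}, the stated Gaussian law is the only one with this property.
\end{proof}

\subsection{Plan}
Section \ref{s:setup} recalls the definitions, Section \ref{s:main} states the theorems, and Section \ref{s:app} applies them to random geometric graphs. The proofs are in Section \ref{s:proofs}, which does not depend on Section \ref{s:app}.

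\section{General setup}\label{s:setup}

\subsection{Symmetric $U$-statistics and $U$-processes}

The $X_i$ take values in a measurable space $(E,\mathcal E)$ and have law $\mu$. For a function on $E^k$, the symbol $\|\cdot\|$ denotes the norm of $L^2(\mu^k)$. Let $\D_k(n)$ be the family of $k$-subsets of $\{1,\dots,n\}$, and write $X_I=(X_i)_{i\in I}$. For a finite set $T$ of indices, $\E_T$ denotes integration over the variables $X_T$, the other variables being held fixed. A symmetric kernel $f$ is {\bf degenerate} if $\E_{\{i\}}f(X_I)=0$ a.s.\ for $i\in I$.

Fix $p\ge1$. For each $n\ge p$, let $\psi=\psi^{(n)}\in L^2(\mu^p)$ be symmetric, and set
\[
U_n(t)=\sum_{I\in\D_p(\nt)}\psi(X_I),\qquad \sigma_n^2=\Var U_n(1),\qquad W_n(t)=\frac{U_n(t)-\E U_n(t)}{\sigma_n},
\]
where we assume $\sigma_n>0$. The dependence of kernels on $n$ is suppressed from now on. For $0\le k\le p$, put $g_k(x_1,\dots,x_k)=\E\,\psi(x_1,\dots,x_k,X_1,\dots,X_{p-k})$. By Fubini's theorem,
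\begin{equation}\label{e:g}
\E_T\,g_{|A|}(X_A)=g_{|A\setminus T|}(X_{A\setminus T}).
\end{equation}
The Hoeffding kernels $\psi_0,\dots,\psi_p$ are defined by either of the equivalent relations
\begin{equation}\label{e:psi}
\psi_{|I|}(X_I)=\sum_{A\subseteq I}(-1)^{|I\setminus A|}g_{|A|}(X_A),\qquad
g_{|I|}(X_I)=\sum_{A\subseteq I}\psi_{|A|}(X_A).
\end{equation}
If $i\in I$ and $\E_{\{i\}}$ is applied to the first sum, its terms cancel in pairs by \eqref{e:g}. So $\psi_1,\dots,\psi_p$ are degenerate, and the variables $\psi_{|I|}(X_I)$ are orthogonal for distinct sets $I$. Summing the second relation over $I\in\D_p(\nt)$ gives the {\bf Hoeffding decomposition}
\begin{equation}\label{e:HD}
U_n(t)-\E U_n(t)=\sum_{k=1}^p\binom{(\nt-k)_+}{p-k}\sum_{I\in\D_k(\nt)}\psi_k(X_I).
\end{equation}
By orthogonality,
\begin{equation}\label{e:var}
\sigma_n^2=\sum_{k=1}^p\binom{n-k}{p-k}^2\binom nk\|\psi_k\|^2,\qquad
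\Var g_k(X_1,\dots,X_k)=\sum_{j=1}^k\binom kj\|\psi_j\|^2.
\end{equation}

\subsection{Contractions}

Let $f\in L^2(\mu^v)$ and $h\in L^2(\mu^u)$ be symmetric, and let $0\le l\le r\le u\wedge v$. The {\bf contraction} $f\star_r^lh$ is obtained by identifying $r$ arguments of $f$ and $h$ and integrating out $l$ of them:
\[
(f\star_r^lh)(y,z,z')=\int_{E^l}f(x,y,z)\,h(x,y,z')\,\mu^l(dx),\qquad (y,z,z')\in E^{r-l}\times E^{v-r}\times E^{u-r}.
\]
The integral exists almost everywhere, by the Cauchy--Schwarz inequality and Fubini's theorem, although $\|f\star_r^lh\|$ may be infinite. The proofs of the main theorems use only the following restatement of the definition. If $|I|=v$, $|J|=u$ and $T\subseteq I\cap J$, then
\begin{equation}\label{e:contr}
\bigl\|\E_T[f(X_I)h(X_J)]\bigr\|_{L^2(\mathbb P)}=\|f\star_r^lh\|,\qquad\text{where } r=|I\cap J|,\ l=|T|.
\end{equation}

\section{Weak convergence of $U$-processes: main results}\label{s:main}

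Call a quadruple of integers $(v,u,r,l)$ {\bf admissible} if
\[
1\le r\le v\le u\le p,\qquad 0\le l\le r,\qquad r+l<u+v.
\]
For such a quadruple, put
\[
\rho_n(v,u,r,l)=\frac{n^{2p-(u+v+r-l)/2}}{\sigma_n^2}.
\]
As in \cite{DKP}, let $Q(v,u,r,l)$ consist of the quadruples $(j,m,a,b)$ of nonnegative integers such that
\begin{gather*}
j\le v,\qquad m\le u,\qquad b\le a\le r,\qquad b\le l,\qquad a\le j\wedge m,\\
a-b\le r-l,\qquad j+m-a-b\le u+v-r-l,
\end{gather*}
and such that $(a,b)=(r,l)$ whenever $j=m=p$.

\begin{theorem}[\bf Functional convergence, I]\label{t:I}
Suppose that:
\begin{itemize}
\item[(a)] for $1\le k\le p$, the limit $b_k^2=\lim_{n}n^{2p-k}\sigma_n^{-2}\Var g_k(X_1,\dots,X_k)$ exists in $[0,\infty)$;
\item[(b)] $\rho_n(v,u,r,l)\,\|g_j\star_a^bg_m\|\to0$ for all admissible $(v,u,r,l)$ and all $(j,m,a,b)\in Q(v,u,r,l)$.
\end{itemize}
Then $W_n\Longrightarrow Z$, where $Z$ is given by \eqref{e:Z} with
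\[
\alpha_{k,p}^2=\frac{b_k^2}{k!\,(p-k)!^2},\qquad 1\le k\le p.
\]
\end{theorem}

The second form of the result is stated in terms of the Hoeffding kernels.

\begin{theorem}[\bf Functional convergence, II]\label{t:II}
The same conclusion holds under the following assumptions:
\begin{itemize}
\item[(a$'$)] for $1\le k\le p$, the limit $b_k^2=\lim_{n}n^{2p-k}\sigma_n^{-2}\|\psi_k\|^2$ exists in $[0,\infty)$;
\item[(b$'$)] $\rho_n(v,u,r,l)\,\|\psi_v\star_r^l\psi_u\|\to0$ for all admissible $(v,u,r,l)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{DKP} assumes (a), (b) and, in addition:
\begin{itemize}
\item[(c)] for some $\epsilon>0$, one has $\rho_n(r,r,r,l)\,\|g_j\star_a^bg_m\|=O(n^{-\epsilon})$ for all $0\le l<r\le p$ and all $(j,m,a,b)\in Q(r,r,r,l)$.
\end{itemize}
Theorem 3.4 of \cite{DKP} assumes (a$'$), (b$'$) and the same rate for $\rho_n(r,r,r,l)\,\|\psi_r\star_r^l\psi_r\|$. Both results are thus contained in the statements above.
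\end{remark}

\section{Application: subgraph counting in random geometric graphs}\label{s:app}

Let $\mu$ have a bounded density on $\R^d$, let $\Gamma$ be a connected graph on $p\ge2$ vertices, and let $t_n\in(0,1)$. Join two distinct points when their distance is less than $t_n$, and let $\psi(x_1,\dots,x_p)$ be the indicator that the resulting graph on $x_1,\dots,x_p$ is isomorphic to $\Gamma$. Then $U_n(t)$ counts the induced copies of $\Gamma$ among the first $\nt$ points. Write
\[
\theta=t_n^d,\qquad \lambda_n=n^p\theta^{p-1}.
\]
We assume that $\theta^{p-1}\lesssim g_0$, which holds when $\Gamma$ is feasible and $t_n\to0$ \cite[Proposition 3.1]{Pen}.

\begin{theorem}[\bf Sparse regime]\label{t:graph}
If $n\theta\to0$ and $\lambda_n\to\infty$, then $W_n\Longrightarrow\{B(t^p):t\in[0,1]\}$, where $B$ is a standard Brownian motion.
\end{theorem}

In \cite[Theorem 4.2]{DKP}, this is proved when $\lambda_n$ grows at least like a positive power of $n$. The estimates below are the ones used there; the gain comes from Theorem \ref{t:I}.

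\begin{proof}
For $j\ge1$, one has $0\le g_j\lesssim\theta^{p-j}$, and $g_j$ vanishes unless its arguments lie within distance $pt_n$ of each other. Hence, with $j^*=j\vee1$,
\begin{equation}\label{e:gj}
\|g_j\|^2\lesssim\theta^{2p-1-j^*},\qquad 0\le j\le p.
\end{equation}
For $1\le k<p$, this gives $n^{2p-k}\|g_k\|^2\lesssim\lambda_n(n\theta)^{p-k}=o(\lambda_n)$. Also $\Var g_p(X_1,\dots,X_p)=g_0(1-g_0)$. By \eqref{e:var}, it follows that $\sigma_n^2\sim n^pg_0/p!$, which is of order $\lambda_n$. So (a) holds with $b_p^2=p!$ and $b_k^2=0$ for $k<p$.

To check (b), fix an admissible $(v,u,r,l)$ and $(j,m,a,b)\in Q(v,u,r,l)$. Put $N=u+v+r-l$, and let $s=j+m-a-b$ be the number of arguments of $g_j\star_a^bg_m$. We claim that
\begin{equation}\label{e:claim}
\|g_j\star_a^bg_m\|^2\lesssim\theta^{4p-1-N}.
\end{equation}
If $a\ge1$ and $s\ge1$, the contraction is $O(\theta^{2p-j-m+b})$ and vanishes outside a set of measure $O(\theta^{s-1})$. Its squared norm is then $O(\theta^{4p-1-(j+m+a-b)})$, and $j+m+a-b\le N$. In the remaining cases the norm equals $\|g_j\|\,\|g_m\|$, so by \eqref{e:gj} it suffices to show that $j^*+m^*<N$. If $s=0$, then $j=m=a\le r$, and $j^*+m^*\le2r<N$. If $a=0<s$, then $j^*+m^*\le s+1\le N-2r+1<N$. This proves \eqref{e:claim}. Since $N\le3p$,
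\[
\rho_n(v,u,r,l)^2\,\|g_j\star_a^bg_m\|^2\lesssim\frac{n^{4p-N}\theta^{4p-1-N}}{\lambda_n^2}=\frac{(n\theta)^{3p-N}}{\lambda_n}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}\label{r:strict}
Choose $t_n$ so that $\lambda_n=\log n$. Then (a) and (b) hold, but (c) fails, because $\rho_n(p,p,p,0)\,\|g_p\star_p^0g_p\|$ is of order $\lambda_n^{-1/2}$. Condition 1.2 of \cite{DKP2}, applied to the top Hoeffding component, also fails. It requires $\|\psi_p^2\|^2/\|\psi_p\|^4=o(n)$, whereas here $\psi_p=\psi+O(\theta)$ and the ratio is of order $1/g_0$, that is, $n^p/\log n$.
\end{remark}

\section{A variance bound and proofs of the main statements}\label{s:proofs}

\subsection{A variance bound}

The following estimate is the core of the proof. As in Hoeffding's computation of the variance of a $U$-statistic \cite{Hoe}, we sort covariances by the overlap of their index sets.

\begin{proposition}[\bf Sums of overlapping products]\label{p:var}
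Let $1\le v\le u\le p$, and let $f\in L^2(\mu^v)$ and $h\in L^2(\mu^u)$ be symmetric and degenerate. Let $\mathcal P$ be any set of pairs $(I,J)\in\D_v(n)\times\D_u(n)$ with $I\cap J\ne\emptyset$. Then
\[
\Var\Bigl(\sum_{(I,J)\in\mathcal P}f(X_I)h(X_J)\Bigr)\le C_p\sum_{r,l}n^{u+v-r+l}\,\|f\star_r^lh\|^2,
\]
where the sum runs over the $(r,l)$ for which $(v,u,r,l)$ is admissible, and $C_p$ depends only on $p$.
\end{proposition}

\begin{proof}
We may assume that the right side is finite. Its terms with $l=0$ then show that every product $f(X_I)h(X_J)$ in the sum is square-integrable. Splitting $\mathcal P$ into at most $p$ parts, at the cost of a factor $p$, we may also assume that $|I\cap J|$ has the same value $r\ge1$ for all pairs in $\mathcal P$.

Take two terms $Y=f(X_I)h(X_J)$ and $Y'=f(X_{I'})h(X_{J'})$, and let
\[
T=(I\cup J)\setminus(I'\cup J'),\qquad T'=(I'\cup J')\setminus(I\cup J).
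\]
Both $I\cup J$ and $I'\cup J'$ have $u+v-r$ elements, so $T$ and $T'$ have the same size $l$. Since $Y'$ does not involve $X_T$ and $Y$ does not involve $X_{T'}$,
\[
\Cov(Y,Y')=\Cov(\E_TY,\E_{T'}Y').
\]
Suppose that this covariance is not zero. Then $l<u+v-r$, since otherwise $Y$ and $Y'$ are independent. Moreover $T\subseteq I\cap J$: an index of $T$ lying in only one of $I$ and $J$ would give $\E_TY=0$, by degeneracy. Likewise $T'\subseteq I'\cap J'$. So $(v,u,r,l)$ is admissible, and the Cauchy--Schwarz inequality and \eqref{e:contr} give
\[
|\Cov(Y,Y')|\le\|f\star_r^lh\|^2.
\]
For a given $l$, the union of $I,J,I',J'$ has $u+v-r+l\le2p$ elements. There are at most $n^{u+v-r+l}$ choices for this union, and then at most $(2^{2p})^4$ choices for the four subsets. Summing the covariances proves the bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:II}}

For $1\le k\le p$, set
\[
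M_{n,k}(t)=\frac{n^{p-k}}{\sigma_n}\sum_{I\in\D_k(\nt)}\psi_k(X_I).
\]
The jump of $M_{n,k}$ at time $i/n$ consists of the terms with $\max I=i$. By degeneracy, it has mean zero given $X_1,\dots,X_{i-1}$. Hence $M_n=(M_{n,1},\dots,M_{n,p})$ is a square-integrable martingale, and for $v\le u$,
\[
[M_{n,v},M_{n,u}](t)=\frac{n^{2p-u-v}}{\sigma_n^2}\sum_{\substack{I\in\D_v(\nt),\ J\in\D_u(\nt)\\ \max I=\max J}}\psi_v(X_I)\,\psi_u(X_J).
\]
By orthogonality, only terms with $I=J$ contribute to the mean. The mean is therefore zero if $v<u$, while by (a$'$),
\[
\E[M_{n,k},M_{n,k}](t)=\frac{n^{2p-2k}}{\sigma_n^2}\binom{\nt}{k}\|\psi_k\|^2\longrightarrow\frac{b_k^2\,t^k}{k!}.
\]
Two sets with the same maximum intersect, so Proposition \ref{p:var} and (b$'$) give
\[
\Var\bigl([M_{n,v},M_{n,u}](t)\bigr)\le C_p\sum_{r,l}\rho_n(v,u,r,l)^2\,\|\psi_v\star_r^l\psi_u\|^2\longrightarrow0.
\]
Lemma \ref{l:mart} now yields $M_n\Longrightarrow G$, where $G_k(t)=(b_k^2/k!)^{1/2}B_k(t^k)$ and $B_1,\dots,B_p$ are independent standard Brownian motions.

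Finally, \eqref{e:HD} reads $W_n=\sum_{k=1}^pw_{n,k}M_{n,k}$, where
\[
w_{n,k}(t)=\frac1{n^{p-k}}\binom{(\nt-k)_+}{p-k}\longrightarrow w_k(t)=\frac{t^{p-k}}{(p-k)!}\qquad\text{uniformly on }[0,1].
\]
By Skorohod's representation theorem we may assume that $M_n\to G$ almost surely, and this convergence is uniform because $G$ is continuous. Hence $W_n\Longrightarrow\sum_{k=1}^pw_kG_k=Z$. \qed

\subsection{Proof of Theorem \ref{t:I}}

It suffices to derive (a$'$) and (b$'$), with the same constants $b_k^2$.

The first identity in \eqref{e:var} shows that $n^{2p-j}\sigma_n^{-2}\|\psi_j\|^2$ is bounded for each $1\le j\le p$. The second identity then gives
\[
\frac{n^{2p-k}}{\sigma_n^2}\Var g_k(X_1,\dots,X_k)=\frac{n^{2p-k}}{\sigma_n^2}\|\psi_k\|^2+O(1/n).
\]
So (a) is equivalent to (a$'$).

That (b) implies (b$'$) follows from the bound
\begin{equation}\label{e:comp}
\|\psi_v\star_r^l\psi_u\|\le2^{u+v}\max_{(j,m,a,b)\in Q(v,u,r,l)}\|g_j\star_a^bg_m\|.
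\end{equation}
Up to the constant, this is \cite[Lemma 5.7]{DKP}, and we prove it by the same expansion, written in terms of sets. Choose $I$, $J$ and $T\subseteq I\cap J$ with $|I|=v$, $|J|=u$, $|I\cap J|=r$ and $|T|=l$. By \eqref{e:psi}, the variable $\E_T[\psi_v(X_I)\psi_u(X_J)]$ is a signed sum of the $2^{u+v}$ terms
\[
\E_T\bigl[g_{|A|}(X_A)\,g_{|A'|}(X_{A'})\bigr],\qquad A\subseteq I,\quad A'\subseteq J.
\]
By \eqref{e:g}, an index of $T$ that lies in only one of $A$ and $A'$ can be deleted from that set without changing the term. We may thus assume that $A\cap T=A'\cap T$. By \eqref{e:contr}, the term then has $L^2$ norm $\|g_j\star_a^bg_m\|$, where
\[
(j,m,a,b)=\bigl(|A|,\ |A'|,\ |A\cap A'|,\ |A\cap T|\bigr).
\]
This quadruple belongs to $Q(v,u,r,l)$. Indeed,
\begin{align*}
a-b&=|(A\cap A')\setminus T|\le|(I\cap J)\setminus T|=r-l,\\
j+m-a-b&=|(A\cup A')\setminus T|\le|(I\cup J)\setminus T|=u+v-r-l,
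\end{align*}
and the other inequalities follow from $A\subseteq I$, $A'\subseteq J$ and $A\cap T\subseteq A\cap A'$. If $j=m=p$, then $A=I$ and $A'=J$, so $(a,b)=(r,l)$. The triangle inequality and \eqref{e:contr} now give \eqref{e:comp}, and Theorem \ref{t:II} applies. \qed

\end{document}
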